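# A short proof of uniform energy distribution for surface charges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellova, Julia and Otto proved that minimizers of an interfacial plus electrostatic energy for charges $\pm1$ on a hyperplane distribute their energy uniformly, with error $O(l^{-1/2})$ on cubes of side $l$. We give a short, self-contained proof in every dimension $d\ge2$, and improve the error to $O(l^{-1}\log^3 l)$. The maximum principle shows that the potential of a minimizer is bounded. Boundary conditions can then be changed by a single cut-off.

## 1. Introduction

### Setting

Let $d\ge 2$ and $n=d-1$. We write points of $\mathbb R^n\times\mathbb R$ as $X=(x,t)$ and vectors as $b=(b',b_d)$. Let $D_L=(-L/2,L/2)^n$ and $Q_L=D_L\times(0,L)$. We identify $D_L$ with the bottom face of $Q_L$ and denote the union of the other faces by $\Gamma_L$.

For $u\in BV(D_L;\{\pm1\})$ and $b\in L^2(Q_L;\mathbb R^d)$, set
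$$E(u,b,Q_L)=\int_{D_L}|\nabla u|+\frac12\int_{Q_L}|b|^2 .$$
The constraints $\operatorname{div}b=0$ in $Q_L$ and $b_d=u$ on $D_L$ have the weak form
$$\int_{Q_L}b\cdot\nabla\zeta+\int_{D_L}u\,\zeta=0. \tag{1}$$
The three admissible classes of [2] differ in the test functions $\zeta\in H^1(Q_L)$ for which (1) is required:

- $\mathcal A(Q_L)$ (free flux): all $\zeta$ vanishing on $\Gamma_L$.
- $\mathcal A^0(Q_L)$ (zero flux): all $\zeta$.
- $\mathcal A^{\rm per}(Q_L)$ (periodic): all $\zeta$ that are $L$-periodic in $x$ and vanish at $t=L$.

In the periodic class the interfacial energy is measured on the torus $\mathbb R^n/L\mathbb Z^n$. The infima of the energy in the three classes, divided by $L^n$, are $\sigma(Q_L)$, $\sigma^0(Q_L)$ and $\sigma^{\rm per}(Q_L)$. Minimizers exist by the direct method.

Throughout, $C$, $l_0$ and the constants implicit in $\lesssim$ depend only on $d$. We enlarge $l_0$ finitely many times.

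### The result

**Theorem.** *Let $\varepsilon(l)=(\log l)^3/l$. There is $\sigma^*\in(0,\infty)$, depending only on $d$, such that for $L\ge l_0$,*
$$|\sigma(Q_L)-\sigma^*|+|\sigma^0(Q_L)-\sigma^*|+|\sigma^{\rm per}(Q_L)-\sigma^*|\lesssim\varepsilon(L). \tag{2}$$
*If $(u,b)$ is a minimizer in $\mathcal A^{\rm per}(Q_L)$ and $L\ge l\ge l_0$, then*
$$\Big|\frac{E(u,b,Q_l)}{l^{n}}-\sigma^*\Big|\lesssim\varepsilon(l). \tag{3}$$

### Previous work and what is new

Alberti, Choksi and Otto [1] proved uniform energy distribution for volume charges. For surface charges, Bellova, Julia and Otto [2, Theorem 1] proved the theorem above with $l^{-1/2}$ in place of $\varepsilon(l)$. To my knowledge, theirs is the best previous result and the only previous proof. Reggiani [6] recently identified exact lamellar minimizers for the related Ohta–Kawasaki and Yukawa energies, in dimensions 2 to 7 and for boxes compatible with the stripe width. We do not use that work.

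The proof in [2] has twenty lemmas. It uses a relaxed and an over-relaxed problem, convex duality, an $L^2$ estimate for normal derivatives on a cube, two Campanato iterations, and a flow that adjusts the volume of sets of finite perimeter. None of these is needed here. The proof has two ingredients.

1. **The potential of a periodic minimizer is bounded** (Section 2). Hence the field decays like $1/t$, where [2, Corollary 1] gives $t^{-1/2}$.
2. **Fields with this decay can be glued by a cut-off** (Section 3). Their vector potentials have size $\log l$, so gluing on $Q_l$ costs only $l^{n-1}\log^3l$.

Besides the simpler proof, the new results are the potential bound and the rate $\varepsilon(l)$. The rate confirms the suspicion expressed in [2] that the exponent $1/2$ is not optimal.

Several ideas are borrowed. Combining minimality with the maximum principle goes back, for point charges, to an unpublished argument of Lieb (see [7, Theorem 4.5]). Knüpfer, Muratov and Novaga [5, Section 6] proved a uniform potential bound for volume charges at low density. Cutting off a vector potential is the classical Leray–Hopf device from fluid mechanics. The cellwise correction in Section 3, and the reflection, tiling and dilation arguments in Section 4, follow [1, 2]. They are all proved below.

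We use only the following textbook facts [3, 4]:

- the maximum principle, and the estimate $|\nabla w(X)|\lesssim r^{-1}\sup_{B_r(X)}|w|$ for $w$ harmonic in $B_r(X)$;
- the Poincaré and trace inequalities on a cube;
- pasting $\{\pm1\}$-valued $BV$ functions along faces of boxes adds at most twice the area of those faces to the total variation. For $n=1$, area means counting measure.

## 2. The potential is bounded

Let $\mathbb T=\mathbb R^n/L\mathbb Z^n$. For $f\in L^2(\mathbb T)$ and $k\in\frac{2\pi}L\mathbb Z^n$, put $\hat f(k)=\int_{\mathbb T}fe^{-ik\cdot x}$. The potential of $f$ is
$$v_f(x,t)=L^{-n}\sum_k\hat f(k)\,\frac{\sinh(|k|(L-t))}{|k|\cosh(|k|L)}\,e^{ik\cdot x},$$
where the fraction is $L-t$ for $k=0$. It is harmonic for $0<t<2L$ and odd about $t=L$. Moreover $-\partial_tv_f(\cdot,t)\to f$ in $L^2$ as $t\to0$ and as $t\to 2L$. Its Dirichlet energy is
$$N(f):=\int_{Q_L}|\nabla v_f|^2=L^{-n}\sum_k m(k)|\hat f(k)|^2,\qquad m(k)=\frac{\tanh(|k|L)}{|k|},\quad m(0)=L.$$
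Since $m(k)\le1/|k|$, Parseval's identity gives
$$N(f)\le\int_{\mathbb T}f^2+L^{-n}\sum_{|k|\le1}m(k)|\hat f(k)|^2. \tag{4}$$

Let $(u,b)$ be a minimizer in $\mathcal A^{\rm per}(Q_L)$ and let $v=v_u$. The pair $(u,-\nabla v)$ is also admissible. Taking $\zeta=v$ in (1) for both pairs shows that $b+\nabla v$ is orthogonal to $\nabla v$. Minimality therefore forces $b=-\nabla v$.

We have $N(u+f)=N(u)+2\int_{\mathbb T}fv+N(f)$, where $v$ is evaluated at $t=0$. So whenever $u+f\in BV(\mathbb T;\{\pm1\})$, minimality gives
$$-\int_{\mathbb T}fv\le\int_{\mathbb T}|\nabla(u+f)|-\int_{\mathbb T}|\nabla u|+\frac12N(f). \tag{5}$$

**Lemma 1.** *There is $K=K(d)$ such that, for $L\ge l_0$, every minimizer in $\mathcal A^{\rm per}(Q_L)$ satisfies $|v|\le K$ and*
$$|b(x,t)|\le K\log(1+1/t)\qquad(0<t\le L). \tag{6}$$

*Proof.* **Step 1: gradient bounds.** The harmonic function $-\partial_tv$ has boundary values $u$ on both sides of the slab $0<t<2L$. The maximum principle, applied after mollifying in $x$, gives $|\partial_tv|\le1$. Hence $v$ is continuous up to $t=0$, and $M:=\sup|v|\le L$.

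For $0<t\le L$, the interior gradient estimate applied to $v$ and to $\partial_tv$ gives
$$|\nabla v|\lesssim M/t,\qquad|\partial_t\nabla v|\lesssim1/t.$$
Use the first bound at heights $t\ge M$. For $t<M$, integrate the second from $t$ to $M$. In both cases,
$$|\nabla v(x,t)|\lesssim\log(1+M/t). \tag{7}$$
It therefore suffices to prove $M\lesssim1$.

By (7) at height $1$ and $|v(\cdot,0)-v(\cdot,1)|\le1$, the oscillation of $v(\cdot,0)$ on any unit cube is at most
$$\omega:=C\log(2+M).$$
If $M\le6\omega$, then $M\lesssim1$. So assume $M>6\omega$. By the maximum principle, and replacing $u$ by $-u$ if necessary, we may also assume $M=\max v(\cdot,0)$.

**Step 2: there is positive charge where the potential is large.** Let $\bar u(x)$ and $\bar v(x,t)$ be the averages of $u$ and $v(\cdot,t)$ over $x+(0,1)^n$. The function $\bar v$ is harmonic and vanishes at $t=L$. Its maximum over $\mathbb T\times[0,L]$ is at least $M-\omega>0$, so it is attained at a point $(x_0,0)$. At this point,
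$$\bar u(x_0)=-\lim_{t\to0}\partial_t\bar v(x_0,t)\ge0.$$
Thus the cube $q=x_0+(0,1)^n$ satisfies
$$\int_qu\ge0,\qquad v(\cdot,0)\ge M-2\omega\ge\tfrac23M\quad\text{on }q. \tag{8}$$

**Step 3: remove that charge.** Replace $u$ by $-1$ on $q$, that is, take $f=-(1+u)\mathbf 1_q$. The interfacial energy increases by at most $4n$. By (8), $-\int fv\ge\frac23M$. Since $\int f^2\le4$ and $|\hat f|\le2$, (4) and (5) give
$$M\lesssim1+L^{1-n}\Big(1+\sum_{j\in\mathbb Z^n,\ 0<|j|\le L}\frac1{|j|}\Big)\lesssim\begin{cases}1,&n\ge2,\\ \log L,&n=1.\end{cases} \tag{9}$$
This proves the lemma for $n\ge2$.

**Step 4: for $n=1$, move the charge instead.** Now $u$ has finitely many jumps. We first show that $v(a,0)=0$ at every jump $a$.

Shifting the jump by a small distance $s$ leaves the interfacial energy unchanged. It corresponds to $f=\pm2\cdot\mathbf 1_I$, where $I$ is an interval of length $s$ with endpoint $a$. The two directions give opposite signs. Since $|\hat f(k)|\le\min(2s,4/|k|)$, we have $N(f)=O(s^{3/2})$ for fixed $L$. Dividing (5) by $s$ and letting $s\to0$ gives $v(a,0)=0$.

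By (8), the interval $q$ therefore contains no jump, and $u=1$ on $q$.

Next we find negative charge nearby. For $0<r\le L$, apply the divergence theorem to $\nabla\bar v$ on $(x_0,x_0+r)\times(0,r)$. Since $|\nabla\bar v|\lesssim\sqrt{M/t}$ by (7), we get
$$\frac1r\int_{x_0}^{x_0+r}\bar u\le C\sqrt{M/r}.$$
Take $r=C'M$, with $C'=C'(d)$ so large that the right side is less than $\frac12$. By (9), $r\le L$ when $L\ge l_0$. As $\bar u$ is continuous and $\bar u(x_0)=1$, there is $h\in(0,r)$ with $\bar u(x_0+h)=\frac12$. The interval $q+h$ contains a jump, so $|v(\cdot,0)|\le\omega\le M/6$ on it. In particular, it is disjoint from $q$ in $\mathbb T$.

Exchange the values of $u$ on $q$ and $q+h$. This means taking
$$f=g-g(\cdot+h),\qquad g=(1-u)\mathbf 1_{q+h}\ge0,\qquad\int g=\tfrac12.$$
The interfacial energy increases by at most $8$, and $-\int fv\ge\frac12(\frac23M-\frac16M)=M/4$. Also $\int f^2=2$ and $|\hat f(k)|\le\min(1,h|k|)$. Hence (4) and (5) give
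$$M\lesssim1+\frac1L\sum_{0<|k|\le1}\min\Big(\frac1{|k|},h\Big)\lesssim1+\int_0^1\min\Big(\frac1k,h\Big)\,dk\lesssim\log(2+M).$$
So $M\lesssim1$. ∎

## 3. Gluing

Call a pair $(u,b)$ *tame* on $Q_l$ if:

- $b$ is smooth and divergence-free on $\overline{D_l}\times(0,l]$ and satisfies the bound (6) there;
- $b_d(\cdot,t)\to u$ in $L^2(D_l)$ as $t\to0$, and $|u|\le1$.

The pair $(0,0)$ is tame. By Lemma 1, so is the restriction to $Q_l$ of any minimizer in $\mathcal A^{\rm per}(Q_L)$ with $L\ge l\ge l_0$.

The next lemma gives one tame pair the boundary flux of another.

**Lemma 2.** *Let $l\ge l_0$, and let $(u_0,b_0)$ and $(u_1,b_1)$ be tame on $Q_l$, with $u_1\in BV(D_l;\{\pm1\})$. Then there are $\tilde u\in BV(D_l;\{\pm1\})$ and $\tilde b\in L^2(Q_l;\mathbb R^d)$ such that*
$$\int_{Q_l}(\tilde b-b_0)\cdot\nabla\zeta+\int_{D_l}(\tilde u-u_0)\zeta=0\qquad\text{for all }\zeta\in H^1(Q_l), \tag{10}$$
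$$E(\tilde u,\tilde b,Q_l)\le E(u_1,b_1,Q_l)+Cl^{n-1}\log^3l. \tag{11}$$

*Proof.* **Step 1: vector potentials.** For $A:Q_l\to\mathbb R^n$, write $\operatorname{curl}A=(-\partial_tA,\operatorname{div}_xA)$. Given a tame pair $(u,b)$, put
$$A(x,t)=\int_t^lb'(x,s)\,ds+e_1\int_0^{x_1}b_d(y,x_2,\dots,x_n,l)\,dy .$$
Then $\operatorname{curl}A=b$, because $\operatorname{div}b=0$. By (6), $A$ is continuous on $\overline{Q_l}$ and $|A|\lesssim\log l$. Letting $t\to0$ gives $\operatorname{div}_xA(\cdot,0)=u$ in the sense of distributions.

Let $A_0$ and $A_1$ be the vector potentials of the two given pairs. Since $l\ge l_0$, we can choose $\lambda$ with
$$1\le\lambda\lesssim\log l,\qquad l/\lambda\in\mathbb N,\qquad|A_0|,|A_1|\le\frac\lambda{2n}. \tag{12}$$
Divide $D_l$ into cubes of side $\lambda$. Call those that touch $\partial D_l$ *boundary cells*. There are at most $2n(l/\lambda)^{n-1}$ of them.

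**Step 2: the cut-off.** Define
$$\eta(X)=\min\Big\{1,\frac{\operatorname{dist}(X,\Gamma_l)}{\lambda+t}\Big\},\qquad W=\{X\in Q_l:\eta(X)<1\}.$$
Then $\eta=0$ on $\Gamma_l$ and $|\nabla\eta|\le2/(\lambda+t)$. On $D_l$, we have $\eta=1$ outside the boundary cells. Set
$$A_*=(1-\eta)A_0+\eta A_1,\qquad b_*=\operatorname{curl}A_*,\qquad u_*=\operatorname{div}_xA_*(\cdot,0).$$
Almost everywhere, $b_*=b_1$ outside $W$ and $u_*=u_1$ outside the boundary cells. The product rule gives
$$|u_*|\lesssim1,\qquad|b_*|\lesssim\log(1+1/t)+\frac\lambda{\lambda+t}. \tag{13}$$

The pair $(u_*,b_*)$ satisfies (10). Indeed, $B=A_*-A_0$ vanishes on $\Gamma_l$, and for smooth $\zeta$,
$$\operatorname{curl}B\cdot\nabla\zeta=\operatorname{div}_x(B\,\partial_t\zeta)-\partial_t(B\cdot\nabla_x\zeta).$$
Integrate over $D_l\times(s,l)$ and let $s\to0$. This gives
$$\int_{Q_l}(b_*-b_0)\cdot\nabla\zeta=\int_{D_l}B\cdot\nabla_x\zeta=-\int_{D_l}(u_*-u_0)\zeta,$$
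which extends to $\zeta\in H^1(Q_l)$ by density.

**Step 3: restoring the values $\pm1$.** Let $q$ be a boundary cell. The field $A_*(\cdot,0)$ is continuous and has bounded divergence, so the divergence theorem applies to it. By (12),
$$\Big|\int_qu_*\Big|\le2n\lambda^{n-1}\sup|A_*|\le\lambda^n=|q|.$$
We can therefore cut $q$ by a hyperplane $\{x_1=\text{const}\}$ and set $\tilde u=1$ on one side and $\tilde u=-1$ on the other, in such a way that $\int_q(\tilde u-u_*)=0$.

Let $q^+=q\times(0,\lambda)$, which is contained in $W$. As $\tilde u-u_*$ is bounded and has mean zero on $q$, the Poincaré and trace inequalities give
$$\Big|\int_q(\tilde u-u_*)\zeta\Big|\lesssim\lambda^{(n+1)/2}\|\nabla\zeta\|_{L^2(q^+)}\qquad\text{for all }\zeta\in H^1(q^+).$$
By the Riesz representation theorem there is a field $c_q$ on $q^+$ such that, for all these $\zeta$,
$$\int_{q^+}c_q\cdot\nabla\zeta+\int_q(\tilde u-u_*)\zeta=0,\qquad\int_{q^+}|c_q|^2\lesssim\lambda^{n+1}.$$
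Extend $c_q$ by zero. Put $\tilde b=b_*+\sum_qc_q$, and $\tilde u=u_1$ outside the boundary cells. Then (10) holds.

**Step 4: the cost.** Each boundary cell adds at most $C\lambda^{n-1}$ to the interfacial energy of $u_1$, for a total of at most $Cl^{n-1}$.

Outside $W$ we have $\tilde b=b_1$. The slice of $W$ at height $t$ has measure at most $Cl^{n-1}(\lambda+t)$. Indeed, either it lies within distance $\lambda+t$ of the lateral faces, or $l-t<\lambda+t$, in which case $l^n\le2l^{n-1}(\lambda+t)$. Hence (13) gives
$$\int_W|\tilde b|^2\lesssim l^{n-1}\int_0^l\Big[(\lambda+t)\log^2\Big(1+\frac1t\Big)+\frac{\lambda^2}{\lambda+t}\Big]dt+\Big(\frac l\lambda\Big)^{n-1}\lambda^{n+1}\lesssim l^{n-1}\lambda^2\log l .$$
Since $\lambda\lesssim\log l$, this proves (11). ∎

## 4. Proof of the theorem

Let $L\ge l\ge l_0$. Let $(u,b)$ be a minimizer in $\mathcal A^{\rm per}(Q_L)$, and let $(u_1,b_1)$ be a minimizer in $\mathcal A^{\rm per}(Q_l)$. Note that $E(u_1,b_1,Q_l)\le l^n\sigma^{\rm per}(Q_l)$.

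**Gluing.** Apply Lemma 2 with $(u_0,b_0)=(0,0)$. By (10), the resulting pair lies in $\mathcal A^0(Q_l)$. Thus
$$\sigma^0(Q_l)\le\sigma^{\rm per}(Q_l)+C\varepsilon(l). \tag{14}$$

Now apply Lemma 2 with $(u_0,b_0)=(u,b)|_{Q_l}$. By (10), replacing $(u,b)$ by $(\tilde u,\tilde b)$ in $Q_l$ gives a competitor in $\mathcal A^{\rm per}(Q_L)$. Pasting along $\partial D_l$ costs at most $4nl^{n-1}$. Minimality and (11) give the second inequality in
$$\sigma(Q_l)\le l^{-n}E(u,b,Q_l)\le\sigma^{\rm per}(Q_l)+C\varepsilon(l). \tag{15}$$
The first holds because $(u,b)|_{Q_l}\in\mathcal A(Q_l)$, as one sees by extending test functions by zero.

**Reflection.** We claim that
$$\sigma^{\rm per}(Q_l)\le\sigma(Q_l)+4n/l. \tag{16}$$
Let $(w,c)$ be a minimizer in $\mathcal A(Q_l)$. The hyperplanes $\{x_i=0\}$ cut $Q_l$ into $2^n$ columns. One of them, $S$, carries at most the fraction $2^{-n}$ of the energy. For each matrix $R=\operatorname{diag}(\pm1,\dots,\pm1,1)$ and $X=(x,t)\in S$, set
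$$\tilde w(Rx)=(\det R)\,w(x),\qquad\tilde c(RX)=(\det R)\,R\,c(X).$$
Testing $(\tilde w,\tilde c)$ in (1) with $\zeta$ is the same as testing $(w,c)$ on $S$ with $\sum_R(\det R)\,\zeta\circ R$. If $\zeta$ is periodic and vanishes at $t=l$, this sum vanishes on the top and lateral faces of $S$. It therefore extends by zero to a test function for $\mathcal A(Q_l)$. Hence $(\tilde w,\tilde c)\in\mathcal A^{\rm per}(Q_l)$. The new interfaces lie in the $2n$ hyperplanes $\{x_i=0\}$ and $\{x_i=l/2\}$ of the torus, and cost at most $4nl^{n-1}$. This proves (16).

**Tiling.** We claim that
$$\sigma(Q_r)\le\sigma^0(Q_l)+4n/l\qquad\text{for every }r>0. \tag{17}$$
Repeat a minimizer in $\mathcal A^0(Q_l)$ periodically in $x$, and extend its field by zero to $t>l$. Because the flux through $\Gamma_l$ is zero, the result restricts to an element of $\mathcal A$ on every horizontal translate of $Q_r$. For $j\in\mathbb N$, the cube $D_{jr}$ contains $j^n$ disjoint translates of $D_r$ and is covered by at most $(jr/l+2)^n$ period cells. Therefore
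$$(jr)^n\sigma(Q_r)\le(jr/l+2)^n\big(l^n\sigma^0(Q_l)+4nl^{n-1}\big).$$
Letting $j\to\infty$ proves (17).

**Conclusion.** Define
$$\sigma^*=\sup_{r>0}\sigma(Q_r).$$
It is finite by (17) and (14). It is positive because $\sigma(Q_1)$ is attained, and $b=0$ in (1) would force $u=0$. Using (17), (14) and (16) in turn, we get
$$\sigma^*-\frac{4n}l\le\sigma^0(Q_l)\le\sigma^{\rm per}(Q_l)+C\varepsilon(l)\le\sigma(Q_l)+C'\varepsilon(l)\le\sigma^*+C'\varepsilon(l).$$
Since $l\ge l_0$ is arbitrary, this proves (2). Then (3) follows from (15). ∎

The equipartition theorem [2, Theorem 2], proved there with error $l^{-1/4}$, improves accordingly.

**Corollary.** *In the setting of (3), the quantities $\alpha=l^{-n}\int_{D_l}|\nabla u|$ and $\beta=\frac12l^{-n}\int_{Q_l}|b|^2$ both differ from $\sigma^*/2$ by at most $C\sqrt{\varepsilon(l)}$.*

*Proof.* Let $\tau=\sqrt{\varepsilon(l)}$ and $s=e^{\pm\tau}$. Dilating $(u,b)|_{Q_l}$ by the factor $s$ gives an element of $\mathcal A(Q_{sl})$ with energy per area $\alpha/s+s\beta$. By (2) and (3),
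$$\alpha/s+s\beta\ge\sigma(Q_{sl})\ge\alpha+\beta-C\tau^2.$$
Since $\alpha+\beta\lesssim1$, Taylor expansion gives $\pm\tau(\beta-\alpha)\ge-C\tau^2$. So $|\alpha-\beta|\lesssim\tau$, and (3) finishes the proof. ∎

**Remark.** For $d=2$, the rate in (3) is optimal up to the logarithms. The function $l\mapsto E(u,b,Q_l)$ jumps by at least $2$ whenever $\partial D_l$ crosses a jump of $u$. By the corollary, this happens in every range $[l,2l]$ with $l$ large and $2l\le L$. So the error cannot be $o(1/l)$. I do not know whether the logarithms can be removed in general.
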